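# Maximum Force between Any Number of Rotating Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aligned black holes are held stationary by struts, and the pressure in a strut measures the force between them. We bound this force for any number of non-extremal vacuum black holes with arbitrary masses and spins. Let $M_-$ and $M_+$ be the Komar masses on the two sides of a strut, $M$ their sum, and $R$ the Weyl distance between the centres of the two adjacent horizons. In units $G=c=1$ we prove that $F\le M_-M_+/(R^2-M^2)$ whenever $R>M$. Two Schwarzschild black holes of any mass ratio attain the bound, so neither rotation nor a subdivision of the masses can raise the force above theirs. In particular the proposed maximum force $c^4/4G$ is respected for $R\ge\sqrt2\,GM/c^2$, and the constant $\sqrt2$ is optimal.

## I. Introduction

Two Newtonian point masses attract as strongly as one likes if they are brought close enough. In general relativity horizons obstruct this approach, and Gibbons [1] and Schiller [2] proposed that no force exceeds
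$$F_{\max}=c^4/4G. \tag{1}$$
This is the value of the inverse square law $Gm^2/R^2$ at $R=2Gm/c^2$. Building on [3], Dadhich [4] extended the estimate to a charged or rotating body facing a neutral static one, to Buchdahl stars and to pure Lovelock gravity. He found that rotation lowers the force between black holes.

These estimates use the field of one isolated body at its own boundary. The second body does not enter the metric. The unrestricted conjecture has counterexamples [5], and the recent bounds [6] concern the pressure inside a single spherical body.

For aligned black holes there is an exact notion of force, which includes the field of every body. It is the pressure in the conical singularity, or strut, that keeps them apart. We set $G=c=1$ until the Discussion. For two Schwarzschild black holes, Bach and Weyl [7] found
$$F=\frac{M_1M_2}{R^2-M^2},\qquad M=M_1+M_2, \tag{2}$$
where $R$ is the distance between the centres in Weyl coordinates.

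Weinstein [8] proved that such solutions exist for any number $N$ of horizons and any spins. Han, Khuri, Weinstein and Xiong have recently shown that the force in every strut is attractive [9], and have treated charged black holes as well [10]. Their results fix the sign of the force and do not bound its size. For $N=2$ the force is known explicitly [11–13]. In the form given by Manko and Ruiz [13],
$$F=\frac{M_1M_2}{R^2-M^2+a^2}\;\frac{(R+M)^2-a^2}{(R+M)^2+a^2}, \tag{3}$$
where $a$ is a rotation parameter. If $R>M$ and the masses are positive, (3) is at most (2). We know of no upper bound for three or more rotating black holes.

We shall prove the following.

*Consider a stationary, axisymmetric, asymptotically flat vacuum spacetime with $N\ge2$ non-degenerate horizons, regular apart from the struts between them. Choose any strut. Let $M_-$ and $M_+$ be the sums of the Komar masses below and above it, $M=M_-+M_+$ the ADM mass, and $R$ the Weyl distance between the centres of the two horizons it joins. If $R>M$, then $M_\pm>0$ and*
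$$F\le\frac{M_-M_+}{R^2-M^2}. \tag{4}$$
*The inequality is strict for $N\ge3$. For every $R$, without restriction,*
$$\frac{F}{1+4F}\le\frac{M^2}{4R^2}. \tag{5}$$

By (2), the bound (4) is attained for all $M_\pm>0$ and $R>M$. Nothing is assumed about the spins or about the signs of the individual Komar masses.

The proof starts from the known integration of the field equations along the axis [14–16]. From it we build an $N\times N$ matrix whose row sums are the Komar masses, and we show that this matrix is positive definite. The force is then controlled by the angles between two subspaces, one for each side of the strut. The construction uses the standard realization of a product of rational matrix functions [17], and the angle estimate is in the spirit of Davis and Kahan [18].

Sec. II collects the known results that we need. Sec. III constructs the mass matrix, and Sec. IV proves its positivity. The bound is derived in Sec. V and discussed in Sec. VI.

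## II. Black holes and struts

The metric is
$$ds^2=-\frac{\rho^2}{X}dt^2+X(d\phi-\omega\,dt)^2+\frac{X}{\rho^2}e^{2\gamma}(d\rho^2+dz^2). \tag{6}$$
The horizons are disjoint intervals $H_i=[z_i^-,z_i^+]$ of the line $\rho=0$, numbered upwards. Their endpoints $z_i^\pm=z_i\pm\sigma_i$, with $\sigma_i>0$, are called poles. The rest of the line consists of the axis segments $A_0,\dots,A_N$, with $A_i$ just above $H_i$.

Let $Y$ be the twist potential of $\partial_\phi$. It vanishes on $A_0$, is constant on each $A_i$, and increases by $8J_i$ across $H_i$. The vacuum equations say that $(X,Y)$ is an axisymmetric harmonic map into the hyperbolic plane with metric $(dX^2+dY^2)/X^2$. We use two groups of known results.

**Existence and regularity** ([8, 19]; see the summary in Sec. 2 of [9]). For any intervals $H_i$ and any angular momenta $J_i$ there is exactly one asymptotically flat solution that is regular apart from conical singularities. On $A_i$ the function $\gamma$ has a constant value $\gamma_i$, with $\gamma_0=\gamma_N=0$. The force in the strut $A_n$ is defined by
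$$1+4F=e^{-\gamma_n}. \tag{7}$$
On the axis $f=-g_{tt}$ is positive and has simple zeros at the poles. The surface gravity of $H_i$ is the same at its two poles, which means
$$e^{-\gamma_{i-1}}|f'(z_i^-)|=e^{-\gamma_i}|f'(z_i^+)|. \tag{8}$$

Let $\chi$ be the twist potential of $\partial_t$, vanishing at infinity, with $\partial_z\chi=2\omega$ on the axis. Denote the values of $\chi$ and $Y$ at the poles by $\chi_i^\pm$ and $Y_i^\pm$. The Komar masses $M_i$ and angular velocities $\Omega_i$ obey
$$M_i=\sigma_i+2\Omega_iJ_i,\qquad \chi_i^--\chi_i^+=4\Omega_iM_i,\qquad M=\sum_iM_i. \tag{9}$$

**Potentials on $\rho=0$** ([14–16]). Put
$$P(f,\chi)=\frac1f\begin{pmatrix}1&\chi\\ \chi&f^2+\chi^2\end{pmatrix},\qquad u(x)=\begin{pmatrix}1&0\\ x&1\end{pmatrix}.$$
Let $P_i$ be $P(f,\chi)$ on $A_i$, and let $P_i^H$ be $P(X,Y)$ on $H_i$. Each is a rational function of $z$, and we write $k$ for the argument of its continuation. With $x=k-z_i^\pm$, define
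$$\tau_i^\pm=u(Y_i^\pm)\begin{pmatrix}0&1/(2x)\\ 2x&0\end{pmatrix}u(-\chi_i^\pm-2\Omega_ix),\qquad T_i=(\tau_i^-)^{-1}\tau_i^+.$$
Then, identically in $k$,
$$P_i^H=-\tau_i^-P_{i-1}(\tau_i^-)^T=-\tau_i^+P_i(\tau_i^+)^T,\qquad P_0=T_1T_2\cdots T_N. \tag{10}$$
This is, in our notation, the four-dimensional solution of Lucietti and Tomlinson (Theorems 3 and 4 of [16]). It holds for every $N$ and every $\Omega_i$, and it allows struts. For $\Omega_i\ne0$, the matrix $T_i^{-1}$ is the product of the two factors belonging to $H_i$ in Eq. (46) of [15], conjugated by ${\rm diag}(1,\sqrt{-1})$.

We now draw some consequences. Let $\chi_i=(\chi_i^++\chi_i^-)/2$. For $z_i=\chi_i=0$, multiplying out and using (9) gives
$$T_i=\frac1{k^2-\sigma_i^2}\begin{pmatrix}(k-M_i)^2+M_i^2-\sigma_i^2&2J_i\\ 4\Omega_iM_i^2(M_i+\sigma_i)&(k+M_i)^2+M_i^2-\sigma_i^2\end{pmatrix}.$$
For $N=1$ this is the axis matrix of the Kerr solution. In general one translates $k$ and conjugates by $u(\chi_i)$. The result can be written
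$$T_i=I+2C_i(k-Z_{ii})^{-1}B_i, \tag{11}$$
$$Z_{ii}=\begin{pmatrix}z_i-M_i&J_i\\ -2\Omega_i(M_i+\sigma_i)&z_i+M_i\end{pmatrix},\quad C_i=\begin{pmatrix}1&0\\ \chi_i&M_i\end{pmatrix},\quad B_i=\begin{pmatrix}-M_i&0\\ -\chi_i&1\end{pmatrix}.$$
The eigenvalues of $Z_{ii}$ are $z_i^\pm$. We have $\det T_i=1$, and $T_i$ has a nonzero residue at both poles. (If $J_i\neq0$ this is seen in the upper right entry, and if $J_i=0$ in the diagonal entries.) Writing $T_{\le i}=T_1\cdots T_i$ and so on, (10) gives
$$P_i=T_{\le i}^{-1}\,P_0\,(T_{\le i}^{-1})^T=T_{>i}\,(T_{\le i}^{-1})^T. \tag{12}$$

We also need continuity in the spins. Keep the $H_i$ fixed and replace every $J_i$ by $\theta J_i$, $0\le\theta\le1$. We claim that $\Omega_i$, $M_i$ and $\chi_i$ are continuous in $\theta$.

Choose a smooth axisymmetric function $Y_*$ on $\mathbb R^3$ that depends only on the polar angle at large radius $r$. Near each closed axis segment, let it equal the constant that $Y$ takes there for $\theta=1$. Let $(X,Y)$ belong to $\theta$, and compare the harmonic map for $\theta+h$ with the map $(X,Y+hY_*)$. The tension field of the latter has orthonormal components
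$$X^{-2}\big(2h\nabla Y\cdot\nabla Y_*+h^2|\nabla Y_*|^2\big),\qquad hX\,{\rm div}(X^{-2}\nabla Y_*).$$
They vanish near the axis segments and are $O(|h|(1+r)^{-4})$. The hyperbolic distance $d$ between the two maps is bounded and tends to zero at infinity. Its Laplacian is at least minus the norm of the tension. The maximum principle, applied as in [20], gives $d=O(|h|)$ uniformly. Hence $X$ and $Y$ are continuous in $\theta$ at each interior point of a horizon.

On $H_i$, at $z=k$, the first relation in (10) gives
$$\frac{Y-Y_i^-}{X}=\big[\chi_i^-+2\Omega_i(k-z_i^-)\big](P_{i-1})_{11}-(P_{i-1})_{12}.$$
By (12), the right side is a polynomial of degree at most $2N+1$ divided by $\prod_j(k-z_j^+)(k-z_j^-)$. The values of this polynomial on an interval are continuous in $\theta$, and therefore so are its coefficients. At large $k$ the right side equals
$$2\Omega_ik+\chi_i^-+2\Omega_i\Big(2\sum_{j<i}M_j-2\sum_{j\ge i}M_j-z_i^-\Big)+O(1/k).$$
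Thus every $\Omega_i$ is continuous, then every $M_i$ by (9), and then every $\chi_i$.

## III. The mass matrix

Let $V=\mathbb R^{2N}$ consist of $N$ two-dimensional blocks, with basis $(\eta_i,y_i)$ in the $i$th block. Let $C=(C_1,\dots,C_N)$, and let $B$ be the column of the $B_i$. Let $Z$ be the block upper triangular matrix with diagonal blocks $Z_{ii}$ and with $Z_{ij}=2B_iC_j$ for $i<j$. Multiplying the factors (11) gives
$$P_0=I+2C(k-Z)^{-1}B.$$
The eigenvalues of $Z$ are the $2N$ poles. The sum $V_n$ of the first $n$ blocks is spanned by the eigenvectors belonging to $H_1,\dots,H_n$.

For a pole $p$, let $r_p$ and $\ell_p$ be right and left eigenvectors with $\ell_pr_p=1$. The residue of $P_0$ at $p$ is $2(Cr_p)(\ell_pB)$. It is symmetric. It is also nonzero, because one factor $T_i$ has a pole at $p$ and the others are regular and invertible there. So $Cr_p=\epsilon_p(\ell_pB)^T$ for some $\epsilon_p\ne0$. The symmetric form $\epsilon=\sum_p\epsilon_p\ell_p^T\ell_p$ is then non-degenerate and satisfies
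$$\epsilon Z=Z^T\epsilon,\qquad \epsilon B=C^T. \tag{13}$$
It depends continuously on $\theta$.

The force is a determinant of this form. Set
$$\mathsf j=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
For $p=z_i^\pm$, let $r^\pm$ and $\ell^\pm$ be the $i$th blocks of $r_p$ and $\ell_p$, normalized by $\det(r^-,r^+)=1$. The first component of $r^-$ then equals the second component of $\ell^+$. Call it $\alpha$. Triangularity of $Z$ gives
$$Cr_p=T_{<i}(p)\,C_ir^\pm,\qquad \ell_pB=\ell^\pm B_i\,T_{>i}(p).$$

By the first form of (12), the residue of $P_{i-1}$ at $p=z_i^-$ is $2(C_ir^-)(C_ir^-)^T/\epsilon_p$.

At $p=z_i^+$ put $v^T=\ell^+B_i$. The residue of $T_{\le i}$ is $2(Cr_p)v^T=2\epsilon_pT_{>i}(p)^Tvv^T$. Any $2\times2$ matrix $T$ of unit determinant obeys $(T^{-1})^T=\mathsf jT\mathsf j^T$ and $T\mathsf jT^T=\mathsf j$. By the second form of (12), the residue of $P_i$ is therefore $2\epsilon_p(\mathsf jv)(\mathsf jv)^T$.

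The upper left entries of these two residues are
$$\frac1{f'(z_i^-)}=\frac{2\alpha^2}{\epsilon_{z_i^-}},\qquad \frac1{f'(z_i^+)}=2\alpha^2\epsilon_{z_i^+}.$$
Since $f'(z_i^-)<0<f'(z_i^+)$, *the form $\epsilon$ is positive on the eigenvectors of the upper poles and negative on those of the lower poles.* Moreover (8) gives $e^{\gamma_{i-1}-\gamma_i}=|\epsilon_{z_i^-}\epsilon_{z_i^+}|$. The matrix of eigenvectors is block triangular, with diagonal blocks of unit determinant. Multiplying over $i\le n$, we obtain
$$1+4F=\big|\det\epsilon|_{V_n}\big|\qquad\text{in the basis }(\eta_i,y_i)_{i\le n}. \tag{14}$$

There is a second symmetric form $K$ on $V$. It is defined by $K(y_i,\eta_j)=\delta_{ij}$ and $K(y_i,y_j)=K(\eta_i,\eta_j)=0$. A check block by block shows
$$KB=C^T\mathsf j,\qquad KZ-Z^TK=2C^T\mathsf jC.$$
By (13), the $\epsilon$-symmetric operator $W=\epsilon^{-1}K$ satisfies
$$WB=B\mathsf j,\qquad CW=-\mathsf jC,\qquad WZ-ZW=2B\mathsf jC.$$
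It follows that $W^2$ commutes with $Z$ and that $W^2B=-B$. The eigenvalues of $Z$ are simple and $\ell_pB\ne0$ for all $p$. Hence
$$W^2=-1,\qquad Z+WZW=2BC. \tag{15}$$
In particular $\epsilon(Wv,Wv')=-\epsilon(v,v')$.

Let $\Lambda$ be the span of the $y_i$. The definition of $K$ shows that
$$\epsilon(\Lambda,W\Lambda)=0,\qquad \epsilon(Wy_i,V_{i-1})=0. \tag{16}$$
The second column of $B$ is $b=\sum_iy_i$, so (13) gives $\epsilon(b,y_i)=M_i$. We call
$$\Gamma_{ij}=\epsilon(y_i,y_j)$$
the *mass matrix*. Its row sums are the Komar masses.

Finally, define two quadratic forms on $\Lambda$,
$$\hat Z(y)=\epsilon(y,Zy),\qquad \check Z(y)=-\epsilon(Wy,ZWy).$$
The first row of $C$ vanishes on $\Lambda$, and the second is $\epsilon(b,\cdot)$. So (13) and (15) give
$$\hat Z(y)-\check Z(y)=2\,\epsilon(b,y)^2. \tag{17}$$

## IV. Positivity of the mass matrix

We first suppose that $\Gamma$ is positive definite and derive some consequences. They will then show that it always is.

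Write $\langle\cdot,\cdot\rangle$ for $\epsilon$ on $\Lambda$, and use it to identify quadratic forms on $\Lambda$ with symmetric operators. We abbreviate $\epsilon(v,v)$ to $\epsilon(v)$. By (16), $V=\Lambda\oplus W\Lambda$ is an orthogonal sum of a positive and a negative subspace.

Let $y_j^*$ be the basis of $\Lambda$ dual to the $y_j$. The values of $K(y_i,\eta_j)$ and $K(\eta_j,\eta_j)$ give
$$\eta_j=x_j-Wy_j^*,\qquad x_j\in\Lambda,\qquad \langle x_j,y_j^*\rangle=0. \tag{18}$$
The definition of $Z$ gives $Zy_j=(z_j+M_j)y_j+2M_j\sum_{i<j}y_i+J_j\eta_j$. The operator $\hat Z$ is obtained by projecting this onto $\Lambda$. By (18), its diagonal entries in the basis $y_j$ are
$$\langle y_j^*,\hat Zy_j\rangle=z_j+M_j,\qquad\text{so that}\qquad {\rm tr}\,\hat Z=\sum_jz_j+M. \tag{19}$$

For $\lambda$ not a pole, let $\Pi_\lambda$ be the spectral projection of $Z$ onto the eigenvalues greater than $\lambda$. Let $\Lambda^\lambda$ be the span of those $y_i$ with $z_i^+<\lambda$. It lies in the range of $1-\Pi_\lambda$, and its dimension is the number of positive directions of $\epsilon$ in that range. Its orthogonal complement in that range is therefore negative definite. Hence
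$$\epsilon\big((1-\Pi_\lambda)y\big)\le0\qquad\text{for }y\in\Lambda,\ y\perp\Lambda^\lambda. \tag{20}$$

Let $\hat e_1,\dots,\hat e_N$ be obtained by Gram–Schmidt from $y_1,\dots,y_N$. Since $\Pi_\lambda$ annihilates $\Lambda^\lambda$, (20) implies, for every $y\in\Lambda$,
$$\epsilon(\Pi_\lambda y)\ge\sum_{z_i^+>\lambda}\langle\hat e_i,y\rangle^2\ge0. \tag{21}$$
If $\lambda_0$ lies below all the poles, then $Z-\lambda_0=\int_{\lambda_0}^\infty\Pi_\lambda\,d\lambda$. Integrating (21) gives
$$\hat Z(y)\ge\sum_iz_i^+\langle\hat e_i,y\rangle^2. \tag{22}$$

The same argument applies from above. By (16), the vectors $Wy_i$ with $z_i^->\lambda$ lie in the range of $\Pi_\lambda$, and they span a maximal negative subspace of it. Let $\check e_N,\dots,\check e_1$ be obtained by Gram–Schmidt from $y_N,\dots,y_1$. Then
$$-\epsilon\big((1-\Pi_\lambda)Wy\big)\ge\sum_{z_i^-<\lambda}\langle\check e_i,y\rangle^2,$$
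and integration in $\lambda$ gives
$$\check Z(y)\le\sum_iz_i^-\langle\check e_i,y\rangle^2. \tag{23}$$

We now show that *$\Gamma$ is positive definite for every configuration*. At $\theta=0$ all the spins vanish. Then $\Lambda$ is invariant under $Z$, with eigenvalues $z_i^+$, so $\Gamma>0$. Positivity is an open condition in $\theta$. Suppose it first fails at $\theta_0$. Then some fixed nonzero $y\in\Lambda$ has $\epsilon(y)\to0$ as $\theta\uparrow\theta_0$.

For $\theta<\theta_0$, the operator $\hat Z-\lambda_0$ is positive by (22), and its trace is bounded by (19). Hence
$$\int_{\lambda_0}^\infty\epsilon(\Pi_\lambda y)\,d\lambda=\hat Z(y)-\lambda_0\epsilon(y)\le{\rm const}\cdot\epsilon(y)\longrightarrow0.$$
The integrand is non-negative by (21) and is constant between poles. At $\theta_0$ it must therefore vanish for every $\lambda$.

Now let $p$ be the largest pole with $\ell_py\ne0$ at $\theta_0$. For $\lambda$ just below $p$ we have $\epsilon(\Pi_\lambda y)=\epsilon_p(\ell_py)^2\ne0$. This is a contradiction, so $\Gamma>0$ on all of $0\le\theta\le1$. In particular $M=\langle b,b\rangle>0$.

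## V. Maximum force

Fix the strut $A_n$ and put the origin of $z$ on it. Then
$$R=z_{n+1}-z_n,\qquad M_-=\sum_{i\le n}M_i,\qquad M_+=\sum_{i>n}M_i.$$
Let $\Lambda_-$ and $\Lambda_+$ be the spans of the $y_i$ with $i\le n$ and $i>n$ respectively.

By the singular value decomposition, there are orthonormal bases $e_a$ of $\Lambda_+$ and $e_a'$ of $\Lambda_-$ with
$$\langle e_a,e_{a'}'\rangle=-s_a\delta_{aa'},\qquad 1>s_1\ge s_2\ge\dots\ge0.$$
We set $s_a=0$ for a vector that has no partner. Put
$$q_a=\frac{s_a^2}{1-s_a^2},\qquad q=q_1,\qquad Q=\sum_{a\ge2}q_a.$$

**The force in terms of the angles.** In (14), subtract from each $\eta_j$, $j\le n$, its projection onto $\Lambda_-$. This does not change the determinant. By (18), the new vectors are $x_j'-Wy_j^*$ with $x_j'\in\Lambda$. They span the orthogonal complement of $\Lambda_-$ in $V_n$, which is negative definite. Minus their Gram matrix is $(\Gamma^{-1})_{ij}-\langle x_i',x_j'\rangle$, so it lies between $0$ and the block $(\Gamma^{-1})_{--}$. Therefore
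$$1+4F\le\det\Gamma_{--}\,\det(\Gamma^{-1})_{--}=\frac{\det\Gamma_{--}\det\Gamma_{++}}{\det\Gamma}=\prod_a(1+q_a)\le(1+q)e^{Q}. \tag{24}$$

**A trace inequality.** Let $\Lambda_-^\perp$ be the orthogonal complement of $\Lambda_-$ in $\Lambda$. We claim that
$$\delta:={\rm tr}_{\Lambda_-^\perp}\hat Z+{\rm tr}_{\Lambda_+}\check Z-2\sum_{i>n}z_i\ \ge\ 0. \tag{25}$$
We have
$$Z=Z\Pi_0-\int_{-\infty}^0(1-\Pi_\lambda)\,d\lambda,\qquad Z\Pi_0=\int_0^\infty\Pi_\lambda\,d\lambda.$$
For $y\in\Lambda_-^\perp$, (20) and (21) then give
$$\hat Z(y)\ge\epsilon(\Pi_0y,Z\Pi_0y)\ge0,\qquad \epsilon(y)\le\epsilon(\Pi_0y).$$
So ${\rm tr}_{\Lambda_-^\perp}\hat Z$ is at least the trace of $Z$ compressed to the positive subspace $\Pi_0\Lambda_-^\perp$.

By (16) and a count of dimensions, the range of $\Pi_0$ is the orthogonal sum of $\Pi_0\Lambda_-^\perp$ and $W\Lambda_+$. The trace of $Z$ compressed to $W\Lambda_+$ is ${\rm tr}_{\Lambda_+}\check Z$. The trace of $Z$ on the whole range is $2\sum_{i>n}z_i$. This proves (25).

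**An identity for the angles.** Let $E$ be the projection of $\Lambda$ onto $\Lambda_+$ along $\Lambda_-$. By (19) and $\langle b,y_i\rangle=M_i$,
$${\rm tr}(E\hat Z)=\sum_{i>n}z_i+M_+,\qquad \langle b,Eb\rangle=M_+. \tag{26}$$
The space $\Lambda$ is the orthogonal sum of the planes spanned by the pairs $e_a,e_a'$ and the lines spanned by the unpaired vectors. On such a plane,
$$Ev=\frac{\langle e_a+s_ae_a',v\rangle}{1-s_a^2}\,e_a.$$

Put $\beta_a=\langle b,e_a\rangle$ and $\beta_a'=\langle b,e_a'\rangle$. The second equation of (26), and its counterpart for $1-E$, become
$$M_+=w+\sum_a\frac{\beta_a^2}{1-s_a^2},\qquad M_-=w+\sum_a\frac{\beta_a'^2}{1-s_a^2},\qquad w:=\sum_a\frac{s_a\beta_a\beta_a'}{1-s_a^2}. \tag{27}$$

The vectors $\nu_a=(e_a+s_ae_a')/\sqrt{1-s_a^2}$ form an orthonormal basis of $\Lambda_-^\perp$. Expanding $\hat Z(\nu_a)$ shows that
$$2\,{\rm tr}(E\hat Z)=\sum_a\Big\{\hat Z(\nu_a)+\hat Z(e_a)+q_a\big[\hat Z(e_a)-\hat Z(e_a')\big]\Big\}.$$
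Substitute $\hat Z(e_a)=\check Z(e_a)+2\beta_a^2$ from (17), and use (25)–(27). The result is
$$2w=\delta+\sum_aq_a\big[\check Z(e_a)-\hat Z(e_a')\big]. \tag{28}$$

**A lower bound for $w$.** On $\Lambda_+$ and $\Lambda_-$ respectively, define
$$D_+(y)=\sum_{i>n}z_i^-\langle\check e_i,y\rangle^2-\check Z(y)+\sigma_{n+1}\langle\check e_{n+1},y\rangle^2,$$
$$D_-(y)=\hat Z(y)-\sum_{i\le n}z_i^+\langle\hat e_i,y\rangle^2+\sigma_n\langle\hat e_n,y\rangle^2.$$
Both forms are non-negative, by (22) and (23). The ordering of the poles gives
$$\check Z\ge z_{n+1}-D_+\ \text{ on }\Lambda_+,\qquad \hat Z\le z_n+D_-\ \text{ on }\Lambda_-.$$
From (19) and (25),
$${\rm tr}\,D_++{\rm tr}\,D_-=M-\sigma'-\delta,\qquad \sigma':=\sum_{i\ne n,n+1}\sigma_i.$$
Since $q_a\le q$ and $\delta\ge0$, (28) now yields
$$2w\ \ge\ R(q+Q)-q(M-\sigma')=(R-M+\sigma')\,q+RQ. \tag{29}$$

**Completion of the proof.** Assume $R>M$. If $q=0$, then $\Lambda_+\perp\Lambda_-$. In that case $M_\pm$ are the squared norms of the two nonzero parts of $b$, and $F\le0$ by (24). So (4) holds strictly.

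Suppose then that $q>0$. By (29), $w>0$, and by (27), $M_\pm\ge w>0$. The Cauchy–Schwarz inequality applied to (27) gives $w^2\le s_1^2(M_+-w)(M_--w)$. This is equivalent to
$$2w\,(2w+2qM)\le4qM_-M_+.$$
Insert (29), drop $\sigma'$ and the term $R^2Q^2$, and divide by $q$. This gives
$$(R^2-M^2)\,q+2R^2Q\le4M_-M_+. \tag{30}$$
The inequality is strict if $\sigma'>0$, that is, if $N\ge3$.

Let $q_*=4M_-M_+/(R^2-M^2)$. Since $4M_-M_+\le M^2$,
$$1+q_*\le\frac{R^2}{R^2-M^2}. \tag{31}$$
Then (30) implies $q_*-q\ge2Q(1+q_*)$, or $1+q\le(1-2Q)(1+q_*)$. By (24),
$$1+4F\le(1+q_*)(1-2Q)e^Q\le1+q_*.$$
This is (4), and it is strict for $N\ge3$.

For $R>M$, (4) and (31) give $1/(1+4F)\ge1-M^2/R^2$, which is (5). For $R\le M$, (5) holds because $1+4F>0$. The proof is complete.

## VI. Discussion

We restore $G$ and $c$ and add the sign theorem of [9]. The result is then the following.

*For any number of aligned non-extremal vacuum black holes, with any spins, the force across a strut with $R>GM/c^2$ obeys*
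$$0<F\le\frac{GM_-M_+}{R^2-(GM/c^2)^2}.$$
*At given $M_-$, $M_+$ and $R$, its maximum is the force between two Schwarzschild black holes.*

The weakening by rotation that was inferred in [4] from a single-body metric thus has an exact counterpart in the full many-body problem. The maximum is also attained by the counter-rotating pairs [11], which have $a=0$ in (3). It is never attained by three or more black holes.

The bound also gives the range in which (1) is guaranteed for struts. We have $F\le c^4/4G$ whenever
$$R\ge\sqrt2\,GM/c^2.$$
Two equal Schwarzschild black holes exceed $c^4/4G$ at any smaller separation, and their force diverges as $R\to GM/c^2$. So $\sqrt2$ cannot be lowered, and there is no bound on the strut force that is independent of the separation.

The inverse square estimate of [3, 4] is exact for a related quantity. For two black holes, one may change the period of $\phi$ so that the strut disappears and the holes hang from two strings instead. The tension of these strings is $\mathcal T=F/(1+4GF/c^4)$. With $M$ and $R$ still referring to the original solution, (5) reads
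$$\mathcal T\le\frac{G(M/2)^2}{R^2}.$$
Newton's law for two equal halves of the mass is therefore an upper bound, and equal Schwarzschild black holes saturate it. The right side equals $c^4/4G$ when their horizons touch. At $GM/(2c^2R)=4/9$ it equals $(8/9)^2c^4/4G$, the value associated in [4] with the Buchdahl compactness.

Our proof is confined to vacuum black holes in four dimensions, and $R$ is a distance in the canonical Weyl coordinates. It does not cover charged or extremal horizons, material stars, or Lovelock gravity. For rapidly rotating holes with $R\le GM/c^2$ it gives no upper bound on $F$. Since opposite charges increase the attraction, a bound for charged black holes would have to exceed (4).
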